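\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\tilde{\widetilde}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Sharp speed-up of combustion fronts in cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pulsating reaction-diffusion fronts in two-dimensional periodic cellular flows of large amplitude $A$, for ignition reactions and for positive reactions which need not be of KPP type. We prove that the unique or minimal speed, divided by the square root of the effective diffusivity, converges as $A\to+\infty$. The limit is the same in all directions, and it is the unique or minimal speed of a degenerate problem in which longitudinal diffusion acts only on the separatrices. For non-degenerate flows it follows that the speed is asymptotic to a constant times $A^{1/4}$, where only two-sided bounds were known, and that the rescaled spreading set tends to an ellipse. For ignition reactions, the front profiles converge as well.
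\end{abstract}

\section{Introduction and main results}\label{intro}

The subject of this paper is the leading-order behavior of reaction-diffusion fronts in strong cellular flows. The model is
\be\label{equ}
u_t+A\,q(x)\cdot\nabla u=\Delta u+f(u),\qquad t\in\R,\ x\in\R^2,
\ee
where $u\in[0,1]$ is a normalized temperature and the {\it amplitude} $A$ is large. The {\it reaction} $f$ belongs to $C^{1,\alpha}([0,1])$ for some $\alpha\in(0,1)$, and has an {\it ignition temperature} $\theta\in[0,1)$:
\be\label{f}
f=0\hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\hbox{ on }(\theta,1),\qquad f'\le0\hbox{ near }1.
\ee
The flow is $q=\nabla^\perp H$, with $H\in C^{2,\alpha}(\T^2)$ and $\T^2=\R^2/\Z^2$. We always assume that it is {\it cellular}, in the following sense. There is a closed, connected, $\Z^2$-periodic set $\Sigma\subset\R^2$ of measure zero such that
\be\label{H}
\left\{\begin{array}{l}
H=0\hbox{ on }\Sigma,\hbox{ and }H\ne0\hbox{ on }N\setminus\Sigma\hbox{ for some neighborhood $N$ of }\Sigma,\\[3pt]
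\hbox{the components of $\R^2\setminus\Sigma$ are bounded, and finitely many modulo $\Z^2$.}
\end{array}\right.
\ee
These components are the {\it cells}, and $\Sigma$ is the network of {\it separatrices}. The standard example is $H=\sin2\pi x_1\sin2\pi x_2$. No symmetry is required, and the critical points of $H$ may be degenerate or non-isolated.

Let $b\in C^{1,\alpha}$ be a periodic incompressible flow of mean zero, such as $Aq$, and let $e$ be a unit vector. A {\it pulsating front} with speed $c$ in the direction $e$ is a solution $u=\Phi(e\cdot x-ct,x)$ of \eqref{equ}, with $b$ in place of $Aq$, where $\Phi:\R\times\T^2\to[0,1]$ has the uniform limits $\Phi(-\infty,\cdot)=1$ and $\Phi(+\infty,\cdot)=0$. By \cite{bh,x}, there is $c_e^*(b,f)>0$ such that the set of front speeds is $\{c_e^*(b,f)\}$ if $\theta>0$, and $[c_e^*(b,f),+\infty)$ if $\theta=0$. Each of these speeds has a front with $\Phi$ decreasing in its first variable. When $\theta=0$, fix a smooth non-decreasing $\omega$ which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,+\infty)$, and put $f_\tau(u)=f(u)\,\omega(u/\tau)$ for $0<\tau\le1/4$. It is also shown in \cite{bh} that
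\be\label{cutoff}
c_e^*(b,f_\tau)\uparrow c_e^*(b,f)\quad\hbox{as }\tau\downarrow0.
\ee

Audoly, Berestycki and Pomeau \cite{abp} predicted that in a cellular flow the speed grows like $A^{1/4}$ (see also \cite{b}). For the standard example, Kiselev and Ryzhik \cite{kr} obtained a lower bound of order $A^{1/5}$. Novikov and Ryzhik \cite{nr} found the order $A^{1/4}$ for {\it KPP reactions}, those with $0<f(u)\le f'(0)u$ on $(0,1)$. The best result for general reactions involves the {\it effective diffusivity}
$$D_e(b)=e\cdot D(b)e=\int_{\T^2}|e+\nabla\chi_e|^2\,dx\ge1,$$
where $\chi_e$ is the periodic mean-zero solution of $\Delta\chi_e-b\cdot\nabla\chi_e=b\cdot e$ and $D(b)$ is a symmetric matrix. Extending the KPP results of \cite{nr,rz}, Zlato\v s \cite[Theorem 1.1]{z} proved that
\be\label{zla}
C_1(f)\le\frac{c_e^*(b,f)}{\sqrt{D_e(b)}}\le C_2(f),
\ee
with positive constants independent of $b$ and $e$. For cellular flows with $H\in C^\infty$ and non-degenerate critical points, Koralov \cite[Theorem 1.1]{k} showed that
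\be\label{kor}
A^{-1/2}D(Aq)\to Q\quad\hbox{as }A\to+\infty,
\ee
and the matrix $Q$ is positive definite. Thus $A^{-1/4}c_e^*(Aq,f)$ has positive and finite lower and upper limits for such flows \cite[Corollary 1.3]{z}.

These results leave open whether the two limits agree, and what their value is. We answer both questions, for all reactions \eqref{f}, by showing that the ratio in \eqref{zla} converges for every cellular flow.

To describe its limit, we introduce the space of continuous {\it first integrals}
$$\I=\big\{w\in C(\T^2)\cap H^1(\T^2)\ :\ q\cdot\nabla w=0\hbox{ a.e.}\big\}.$$
Every $w\in\I$ takes a constant value $w_\Sigma$ on $\Sigma$ (Lemma \ref{lemI}). Throughout, $\nabla$ acts on $x$, the symbols $\int$ and $\|\cdot\|_p$ without a domain refer to $\T^2$, the symbol $\iint$ refers to $\R\times\T^2$, and $*$ is the convolution in $\xi\in\R$. The limit problem is to find $\gamma\in\R$ and a measurable function $U(\xi,x)\in[0,1]$ on $\R\times\T^2$, defined up to a null set, such that
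\be\label{eqU}
\left\{\begin{array}{l}
U\hbox{ is non-increasing in }\xi,\quad U(-\infty,\cdot)=1\hbox{ and }U(+\infty,\cdot)=0\hbox{ uniformly},\\[4pt]
\hbox{for all $\rho\in C_c^\infty(\R)$ and $\xi\in\R$, the function $W=\rho*U$ has $W(\xi,\cdot)\in\I$ and}\\[4pt]
\displaystyle\int\nabla W\cdot\nabla w-W_\Sigma''\,w_\Sigma=\int\big(\gamma W_\xi+\rho*f(U)\big)\,w\quad\hbox{for all }w\in\I.
\end{array}\right.
\ee
Here $W$ is a smooth function of $\xi$ with values in $C(\T^2)$, so $W_\Sigma(\xi)$ is smooth. Note that $e$ does not appear in \eqref{eqU}. We compare $U$ with the {\it rescaled profile} of a front,
\be\label{profile}
(\xi,x)\mapsto\Phi\big(\sqrt{D_e(b)}\;\xi-\chi_e(x),\,x\big).
\ee

Our first result concerns positive ignition temperatures.

\begin{theo}\label{th1}
Assume \eqref{H} and \eqref{f} with $0<\theta<1$. Problem \eqref{eqU} has a solution for exactly one value $\gamma=\gamma^*(q,f)$. This value is positive, the solution $U$ is unique up to shifts in $\xi$, and
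\be\label{limit}
\lim_{A\to+\infty}\frac{c_e^*(Aq,f)}{\sqrt{D_e(Aq)}}=\gamma^*(q,f)\qquad\hbox{uniformly in }e.
\ee
If $U$ and the rescaled profiles are shifted so as to have integral $1/2$ over $(0,1)\times\T^2$, then these profiles converge to $U$ in $L^1_{\rm loc}(\R\times\T^2)$.
\end{theo}

\begin{rem}{\rm
Suppose that each cell $\Omega_i\subset\T^2$ contains a single critical point. Then $U=U_i(\xi,y)$ in $\Omega_i$, with $y=|H|$. Let $T_i(y)$ and $p_i(y)$ be the integrals of $|\nabla H|^{-1}$ and $|\nabla H|$ over the streamline $\Omega_i\cap\{|H|=y\}$. The equation in \eqref{eqU} is a weak form of
$$\frac{\partial_y(p_i\,\partial_yU_i)}{T_i}+\gamma\,\partial_\xi U_i+f(U_i)=0,\qquad U_i|_{y=0}=U_\Sigma,\qquad U_\Sigma''+\sum_ip_i\,\partial_yU_i|_{y=0}=0.$$
Thus the reaction takes place inside the cells, while heat moves forward only along the separatrices. In general $\gamma^*$ depends on the flow only through $\I$ and $\Sigma$. For instance, $H$ and $H^3$ give the same constant.}
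\end{rem}

For zero ignition temperature, the limit is a minimal speed.

\begin{theo}\label{th2}
Assume \eqref{H} and \eqref{f} with $\theta=0$. Then $\gamma^*(q,f_\tau)$ tends to some $\gamma^*(q,f)\in(0,+\infty)$ as $\tau\to0$, and the minimal speeds satisfy \eqref{limit}. Problem \eqref{eqU} has a solution if and only if $\gamma\ge\gamma^*(q,f)$.
\end{theo}

By \cite{r}, a solution of \eqref{equ} which has compactly supported initial data and tends to $1$ locally uniformly occupies, for large $t$, approximately the region $t\,\mathcal W_A$. Here $\mathcal W_A=\{x: x\cdot e\le c_e^*(Aq,f)\hbox{ for all }e\}$ is the {\it spreading set}. Since $\sqrt{e\cdot Qe}$ is the support function of $\{x\cdot Q^{-1}x\le1\}$, formulas \eqref{kor} and \eqref{limit} give the sharp form of the $A^{1/4}$ law.

\begin{cor}\label{cor}
Assume \eqref{f} and \eqref{H}, and let $H\in C^\infty(\T^2)$ have only non-degenerate critical points. Then
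$$\lim_{A\to+\infty}\frac{c_e^*(Aq,f)}{A^{1/4}}=\gamma^*(q,f)\sqrt{e\cdot Qe}\qquad\hbox{uniformly in }e,$$
and $A^{-1/4}\mathcal W_A$ converges in the Hausdorff distance to the ellipse $\{x\cdot Q^{-1}x\le\gamma^*(q,f)^2\}$.
\end{cor}

The standard example is invariant under a rotation by $\pi/2$. In that case $Q$ is a multiple of the identity and the ellipse is a disc.

The limit \eqref{limit} is also stable under perturbations which destroy the separatrices.

\begin{theo}\label{th3}
Assume \eqref{f} and \eqref{H}, and let each cell contain exactly one critical point of $H$. If $A_n\to+\infty$ and $H_n\in C^{2,\alpha}(\T^2)$ converge to $H$ in $C^1$, then \eqref{limit} holds along the flows $A_n\nabla^\perp H_n$, with the same constant $\gamma^*(q,f)$.
\end{theo}

This applies to the cat's-eye flows $H_n=\sin2\pi x_1\sin2\pi x_2+\delta_n\cos2\pi x_1\cos2\pi x_2$ of \cite{cs}, which have open channels, with $\delta_n\to0$ at any rate.

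For KPP reactions the constant is explicit. For $\lambda\ge0$ let
\be\label{k}
k(\lambda)=\sup\big\{\lambda^2w_\Sigma^2-\|\nabla w\|_2^2\ :\ w\in\I,\ \|w\|_2=1\big\}.
\ee
We check at the end of Section \ref{sec4} that in this case
\be\label{kpp}
\gamma^*(q,f)=\min_{\lambda>0}\frac{k(\lambda)+f'(0)}{\lambda}>2\sqrt{f'(0)}.
\ee
Hence replacing the flow by its effective diffusivity gives the right order of the speed, but the wrong constant. For the standard example, the KPP speed in this regime was derived by matched asymptotics in \cite{hv,tv}.

The linear counterpart of \eqref{eqU} is known for non-degenerate flows. A diffusing particle converges to a Brownian motion run by the local time on the separatrices \cite{hiknp,hkp}. We do not use these probabilistic results. For shear flows, the existence of $\lim c^*/A$ was proved by Hamel and Zlato\v s \cite{hz}, and bistable fronts were studied recently in \cite{dzz}. Dietrich \cite{d} obtained a similar result for a line of fast diffusion, with a limit problem close to \eqref{eqU}. From \cite{hz} we use the technique of deducing the convergence of speeds from uniqueness for a degenerate problem, and of identifying the limit for $\theta=0$ through cut-offs.

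In \cite{d,hz} the large parameter disappears from the equation after a dilation. Here it does not, because heat is carried through thin boundary layers. We avoid analyzing these layers by using $e\cdot x+\chi_e$ as a coordinate, a classical device in homogenization. The layers then enter through the probability measure $D_e^{-1}|e+\nabla\chi_e|^2dx$, which concentrates on $\Sigma$. A continuity estimate which is special to the plane allows us to pass to the limit against this measure.

\section{Existence of solutions $(\gamma,U)$ of \eqref{eqU}}\label{sec2}

In the rest of the paper we fix unit vectors $e_n$, amplitudes $A_n\to+\infty$ and stream functions $H_n$. We assume that either $H_n=H$ for all $n$, or the hypotheses of Theorem \ref{th3} hold. It suffices to prove \eqref{limit} along every such sequence, and this will also prove Theorem~\ref{th3}. Put
$$b_n=A_n\nabla^\perp H_n,\quad L_n=\Delta-b_n\cdot\nabla,\quad D_n=D_{e_n}(b_n),\quad h_n=\frac{e_n\cdot x+\chi_{e_n}}{\sqrt{D_n}},\quad g_n=\nabla h_n.$$
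Then $L_nh_n=0$, and $g_n$ is periodic with $\|g_n\|_2=1$. For $W=W(\xi,x)$ define
\be\label{LL}
\LL_nW=L_nW+2g_n\cdot\nabla W_\xi+|g_n|^2W_{\xi\xi}.
\ee
This operator is degenerate elliptic, and
\be\label{chain}
L_n\big[W(\xi+h_n(x),x)\big]=(\LL_nW)(\xi+h_n(x),x).
\ee
We find the limit of $\LL_n$, and then apply the result to exponential solutions and to fronts.

\subsection{The limit of the operators $\LL_n$}

The following estimates are known. The first is in the spirit of \cite{bknr}. The others go back to Lebesgue and were used for incompressible drifts in \cite{gsv,sssz}. We include the short proof.

\begin{lem}\label{lemosc}
Let $L=\Delta-b\cdot\nabla$ with $b\in C^1(\R^2)$ divergence-free, and let $w\in C^2(\R^2)$. The following hold with a universal constant $C$.

{\rm(i)} If $M\ge0$ and $Lw\ge-M$ in a disc $B_R$, then $\sup_{B_R}w\le\max_{\partial B_R}w+CMR^2$.

{\rm(ii)} If $0<r<R$, then $(\osc_{\partial B_s}w)^2\le2\pi\|\nabla w\|^2_{L^2(B_R)}/\log(R/r)$ for some $s\in(r,R)$.

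{\rm(iii)} If $|Lw|\le M$ in $B_1$ and $\|\nabla w\|_{L^2(B_1)}\le M$, then $\osc_{B_r}w\le CM|\log r|^{-1/2}$ for $r\le1/2$.
\end{lem}

\pf For $m\ge m_0=\max_{\partial B_R}w$ let $z=(w-m)^+$, $J(m)=\int_{B_R}z$ and $a(m)=|B_R\cap\{z>0\}|$, so that $a=-J'$ a.e. When we test the inequality with $z$, the drift drops out and $\int_{B_R}|\nabla z|^2\le MJ$. The Sobolev inequality gives
$$J^2\le a\int_{B_R}z^2\le Ca^2\int_{B_R}|\nabla z|^2\le CMa^2J.$$
Hence $\sqrt{J(m_0)}\le C\sqrt MR^2$, and $(\sqrt J)'\le-1/(C\sqrt M)$ as long as $J>0$. This proves (i). For (ii), divide $(\osc_{\partial B_s}w)^2\le2\pi s\int_{\partial B_s}|\nabla w|^2$ by $s$ and integrate. For (iii), use (ii) with $R=\sqrt r$, and then (i) for $\pm w$ in $B_s$.\epf

\begin{lem}\label{lemI}
{\rm(i)} A continuous $w\in H^1_{\rm loc}(\R^2)$ with $q\cdot\nabla w=0$ is constant on $\Sigma$.

{\rm(ii)} There is $w^0\in\I$ which vanishes on $\Sigma$ and is positive elsewhere.

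{\rm(iii)} Every $w\in\I$ is the limit, uniformly and in $H^1(\T^2)$, of continuous functions $w_n$ with $b_n\cdot\nabla w_n=0$.
\end{lem}

\pf By \eqref{H} there is a smooth periodic $\eta\ge0$ which vanishes near $\Sigma$ and is positive on $\{H=0\}\setminus\Sigma$. The function $G=H^2+\eta$ is positive outside $\Sigma$, and $G=H^2$ on $\{G<2\delta_0\}$ for some $\delta_0>0$. So $w^0=\min(G,\delta_0)$ satisfies (ii).

In (i), $w$ is constant along each streamline. Fix a cell $\Omega$ and $x_0\in\Omega$. By Sard's theorem, $G$ has arbitrarily small regular values $\delta>0$. For such $\delta$, let $\Omega_\delta$ be the component of $\{G>\delta\}$ containing $x_0$. Its outer boundary $\Gamma_\delta$ is a closed streamline. The sets $\Omega_\delta$ exhaust $\Omega$ as $\delta\to0$, while $\Sigma$, being connected and unbounded, lies outside $\Gamma_\delta$. Thus any disc centered at a point $z\in\partial\Omega$ meets $\Gamma_\delta$ for all small $\delta$. It follows that $w(z)=\lim_{\delta\to0}w|_{\Gamma_\delta}$ does not depend on $z$. Since $\Sigma$ has empty interior and the cells are locally finite, $\Sigma$ is the union of the cell boundaries. So $w(\Sigma)$ is countable and connected, hence a point.

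Part (iii) is trivial if $H_n=H$. Otherwise each cell $\Omega$ has one critical point, so $H$ has a strict sign in $\Omega$, say $0<H\le m=\max_\Omega H$. For $0<y<m$, every component of $\Omega\cap\{H=y\}$ encloses the critical point. There is only one component, since two would have another critical point between them. Therefore $w=\varphi(H)$ in $\Omega$, with $\varphi\in C([0,m])\cap H^1_{\rm loc}(0,m)$. Let $T_\delta(s)=\max(-\delta,\min(s,\delta))$. Replace $w$ by $w-T_\delta(w-w_\Sigma)$, then $\varphi(y)$ by $\varphi(\min(y,m-\delta))$, and then mollify $\varphi$. These changes are arbitrarily small, both uniformly and in $H^1$. By a diagonal argument we may thus assume that $\varphi\in C^\infty(\R)$ and $\varphi=w_\Sigma$ near $0$. We then take $w_n=\varphi(H_n)$ in $\Omega$, which equals $w_\Sigma$ near $\partial\Omega$ for large $n$.\epf

We will use the following observation twice. If $z_n\rightharpoonup z$ in $H^1_{\rm loc}$ and $L_nz_n$ is bounded in $L^1_{\rm loc}$, then in the sense of distributions
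\be\label{first}
q\cdot\nabla z=\lim_{n\to\infty}A_n^{-1}(\Delta z_n-L_nz_n)=0.
\ee

\begin{lem}\label{lemconc}
We have $D_n\to+\infty$ and $h_n\to0$ locally uniformly. For every neighborhood $N$ of $\Sigma$ in $\T^2$, we have $\int_{\T^2\setminus N}|g_n|^2\to0$.
\end{lem}

\pf The mean of $h_n$ on $[0,1]^2$ is at most $D_n^{-1/2}\le1$ in absolute value. By Lemma~\ref{lemosc}(iii), every subsequence of $(h_n)$ has a further subsequence converging to some $h$, locally uniformly and weakly in $H^1_{\rm loc}$. By \eqref{first} and Lemma \ref{lemI}(i), $h$ is constant on $\Sigma$. Since $\Sigma$ is periodic and $h_n(x+j)-h_n(x)=e_n\cdot j/\sqrt{D_n}$ for $j\in\Z^2$, this forces $D_n\to+\infty$. The maximum principle for $h_n$ in each cell shows that $h$ is constant on $\R^2$. Its mean is zero, so $h=0$.

Let $w_n$ approximate $w^0$ as in Lemma \ref{lemI}(iii), and put $z_n=(w_n-\delta)^+$ with $\delta>0$. For large $n$, $z_n$ vanishes near $\Sigma$. Test $L_nh_n=0$ with $z_n^2h_n$ in a cell $\Omega$. The drift drops out, and
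$$\|z_ng_n\|_{L^2(\Omega)}\le2\|h_n\nabla z_n\|_{L^2(\Omega)}\to0.$$
If $\delta$ is small, then $z_n\ge\delta$ outside $N$ for large $n$, and the last claim follows.\epf

\begin{pro}\label{proav}
Let $W_n$ be functions on $\R\times\T^2$. Assume that for each $j\ge0$ the function $\partial_\xi^jW_n$ is of class $C^2$ and
\be\label{bounds}
\sup_n\Big(\|\partial_\xi^jW_n(\xi,\cdot)\|_\infty+\|\nabla\partial_\xi^jW_n(\xi,\cdot)\|_2+\|\LL_n\partial_\xi^jW_n(\xi,\cdot)\|_\infty\Big)
\ee
is locally bounded in $\xi$. Then a subsequence converges locally uniformly, with all its $\xi$-derivatives, to a function $W$. For every $\xi$ we have $W(\xi,\cdot)\in\I$ and
\be\label{av}
\lim_{n\to\infty}\int(\LL_nW_n)\,w=-\int\nabla W\cdot\nabla w+W_\Sigma''\,w_\Sigma\qquad\hbox{for all }w\in\I.
\ee
If the quantities \eqref{bounds} are bounded on $\R$, then the functions $W(\xi,\cdot)$, $\xi\in\R$, are equicontinuous and bounded in $H^1(\T^2)$.
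\end{pro}

\pf {\it Step 1: compactness.} Fix $\xi$ and put $V_n(x)=W_n(\xi+h_n(x),x)$. For large $n$ we have $|h_n|\le1$ on the disc $B_3$ centered at $0$. By \eqref{chain}, $L_nV_n$ is uniformly bounded there. Moreover,
$$\sup_{|s-\xi|\le1}|\nabla W_n(s,x)|\le\int_{\xi-1}^{\xi+1}\big(|\nabla W_n|+|\nabla\partial_\xi W_n|\big)(s,x)\,ds,$$
so $\nabla V_n$ is bounded in $L^2(B_3)$. By Lemma \ref{lemosc}(iii), the $V_n$ have a common modulus of continuity on $[0,1]^2$, determined by the bounds \eqref{bounds} on $[\xi-1,\xi+1]$. Also $|V_n-W_n(\xi,\cdot)|\le C|h_n|\to0$ on this square. The same applies to every $\partial_\xi^jW_n$, and these functions are locally Lipschitz in $\xi$, uniformly in $n$ and $x$. The convergence of a subsequence and the last claim follow. By \eqref{LL} and $\|g_n\|_2=1$,
\be\label{L1}
\sup_n\|L_n\partial_\xi^jW_n(\xi,\cdot)\|_1<+\infty.
\ee
Hence $\partial_\xi^jW(\xi,\cdot)\in\I$ by \eqref{first}.

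{\it Step 2: the mixed term vanishes.} Let $z_n=\partial_\xi W_n(\xi,\cdot)$ and $a=W_\Sigma'(\xi)$. Multiply $L_nz_n$ by the truncation $T_\delta(z_n-a)$ and integrate. By \eqref{L1},
$$\int_{\{|z_n-a|<\delta\}}|\nabla z_n|^2\le C\delta.$$
By uniform convergence, the set $\{|z_n-a|<\delta\}$ contains a fixed neighborhood $N$ of $\Sigma$ for large $n$. Therefore
$$\|g_n\cdot\nabla z_n\|_1\le C\sqrt\delta+C\|g_n\|_{L^2(\T^2\setminus N)}.$$
Lemma \ref{lemconc} and the arbitrariness of $\delta$ give $\|g_n\cdot\nabla z_n\|_1\to0$.

{\it Step 3: the limit.} Take $w_n\to w$ as in Lemma \ref{lemI}(iii). Since $b_n\cdot\nabla w_n=0$,
$$\int(\LL_nW_n)\,w_n=-\int\nabla W_n\cdot\nabla w_n+2\int w_n\,g_n\cdot\nabla z_n+\int|g_n|^2\,w_n\,\partial_\xi^2W_n.$$
The functions $w_n\partial_\xi^2W_n$ converge uniformly to a continuous function equal to $w_\Sigma W_\Sigma''$ on $\Sigma$. By Lemma \ref{lemconc}, the last integral tends to this number. Since $\LL_nW_n(\xi,\cdot)$ is bounded, \eqref{av} follows.\epf

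\subsection{Exponential solutions}

For $\lambda\ge0$, let $k_n(\lambda)$ be the principal eigenvalue of $L_n-2\lambda g_n\cdot\nabla+\lambda^2|g_n|^2$ on $\T^2$. Let $\psi_{n,\lambda}>0$ be its eigenfunction with maximum $1$. Thus
\be\label{expn}
\LL_n(e^{-\lambda\xi}\psi_{n,\lambda})=k_n(\lambda)\,e^{-\lambda\xi}\psi_{n,\lambda}.
\ee
The next lemma is a variant, with a concentrating potential, of the large-drift limit in \cite{bhn2}.

\begin{lem}\label{lemeig}
For each $\lambda\ge0$ we have $k_n(\lambda)\to k(\lambda)<+\infty$ and $\inf_n\min\psi_{n,\lambda}>0$. There is a positive $\psi_\lambda\in\I$ with
\be\label{eig}
\int\nabla\psi_\lambda\cdot\nabla w+k(\lambda)\int\psi_\lambda w=\lambda^2(\psi_\lambda)_\Sigma\,w_\Sigma\qquad\hbox{for all }w\in\I.
\ee
\end{lem}

\pf We omit the index $\lambda$. Dividing and multiplying the eigenvalue equation by $\psi_n$ and integrating, we get
$$k_n=\int|\nabla\log\psi_n-\lambda g_n|^2\ge0,\qquad\|\nabla\psi_n\|_2^2+k_n\|\psi_n\|_2^2\le2\lambda\|\nabla\psi_n\|_2+\lambda^2.$$
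Hence $\|\nabla\psi_n\|_2\le3\lambda$ and $k_n\|\psi_n\|_2^2\le2\lambda^2$. The functions $v_n=e^{-\lambda h_n}\psi_n$ are bounded in $H^1(B_3)$, and $L_nv_n=k_nv_n\ge0$. For large $n$ they exceed $1/2$ somewhere in $[0,1]^2$. By the maximum principle,
$$\frac14\le\max_{\partial B_s}v_n^2\le C\int_{\partial B_s}\big(v_n^2+v_n|\nabla v_n|\big)\qquad\hbox{for }2<s<3.$$
Integration in $s$ gives $1\le C\|\psi_n\|_2$, so $k_n$ is bounded.

The function $\ell_n=-\log v_n$ has a periodic gradient with $\|\nabla\ell_n\|_2^2=k_n$, and $L_n\ell_n=|\nabla\ell_n|^2-k_n\ge-k_n$. By Lemma \ref{lemosc}(ii), $\osc_{\partial B_s}\ell_n\le C$ for some $s\in(2,3)$. In $B_s$ we have $\ell_n\le\max_{\partial B_s}\ell_n+C$ by Lemma \ref{lemosc}(i), and $\ell_n\ge\min_{\partial B_s}\ell_n$ by the maximum principle for $v_n$. So $\log\psi_n$ has bounded oscillation, which gives the lower bound on $\psi_n$.

By Proposition \ref{proav} applied to $e^{-\lambda\xi}\psi_n$, any limit point $\kappa$ of $(k_n)$ satisfies \eqref{eig}, in place of $k(\lambda)$, with some positive $\psi\in\I$. For $w\in\I$, the test function $w^2/\psi$ yields
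$$\lambda^2w_\Sigma^2-\kappa\|w\|_2^2=\int\nabla\psi\cdot\nabla(w^2/\psi)\le\|\nabla w\|_2^2,$$
with equality for $w=\psi$. Thus $\kappa=k(\lambda)$ by \eqref{k}.\epf

By \eqref{k}, $k$ is a convex function of $\lambda^2$ and $k(0)=0$. It is therefore continuous, and
\be\label{small}
0\le k(\lambda)\le k(1)\lambda^2\qquad\hbox{for }0\le\lambda\le1.
\ee
We take $\psi_0=1$. Applying \eqref{k} with $\lambda=1$ to $w-\int w$, and using the Poincar\'e inequality, we also obtain
\be\label{poinc}
\|w-w_\Sigma\|_2\le C\|\nabla w\|_2\qquad\hbox{for all }w\in\I.
\ee

\subsection{The limit of the fronts}

Let either $f_n=f$ for all $n$, or $\theta=0$ and $f_n=f_{\tau_n}$ with $\tau_n\to0$. Consider monotone pulsating fronts $u_n$ for $(b_n,e_n,f_n)$, with speeds $\gamma_n\sqrt{D_n}$ and rescaled profiles $U_n$. By \eqref{profile}, $u_n(t,x)=U_n(h_n(x)-\gamma_nt,x)$. Parabolic regularity gives $U_n\in C^2$, and by \eqref{chain},
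\be\label{eqUn}
\LL_nU_n+\gamma_n\partial_\xi U_n+f_n(U_n)=0.
\ee

\begin{pro}\label{proex}
Assume that $\gamma_n\to\gamma>0$. After suitable shifts, a subsequence of $(U_n)$ converges in $L^1_{\rm loc}$ to a solution $U$ of \eqref{eqU} with speed $\gamma$. If each $f_n$ has a positive ignition temperature and $\lambda>0$ satisfies
\be\label{gap}
\gamma\lambda-k(\lambda)>f'(0),
\ee
then $U$ can be chosen with $\iint e^{\lambda\xi}U<+\infty$.
\end{pro}

\pf {\it Step 1: normalization and decay.} We shift $U_n$ so that $\max U_n(0,\cdot)=\sigma$. If $f_n=f$ and $\theta=0$, we take $\sigma=1/2$ and go to Step 2. We do the same if $\theta=0$ and no $\lambda$ is prescribed. If $\theta>0$, then \eqref{gap} holds for small $\lambda$ by \eqref{small}, so we may assume that $\lambda$ is given.

Choose $\lambda<\lambda_1<\lambda_2$ and $r>f'(0)$ with $\gamma\lambda_i-k(\lambda_i)>r$ for $i=1,2$. Choose $\sigma\in(0,1)$ so that $f(u)\le ru$ on $[0,\sigma]$. Put $P=\LL_n+\gamma_n\partial_\xi$ and $E_i=e^{-\lambda_i\xi}\psi_{n,\lambda_i}/\min\psi_{n,\lambda_i}$. For large $n$, \eqref{expn} and Lemma \ref{lemeig} give $PE_i<-rE_i$.

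Fix such an $n$. There is $\xi_n$ with $f_n(U_n)=0$ for $\xi\ge\xi_n$. The function $U_n-e^{\lambda_2\xi_n}E_2$ is non-positive at $\xi=\xi_n$, tends to $0$ at $+\infty$, and is a strict subsolution for $P$ in between. So it is non-positive there, and $U_n/E_1\to0$ uniformly as $\xi\to+\infty$. If $M=\sup_{\xi\ge0}U_n/E_1$ were larger than $1$, it would be attained at a point with $\xi>0$. At that point
$$0\ge P(U_n-ME_1)>-rU_n+rME_1=0,$$
which is impossible. Hence, by Lemma \ref{lemeig},
\be\label{decay}
U_n\le Ce^{-\lambda_1\xi}\qquad\hbox{with $C$ independent of $n$.}
\ee

{\it Step 2: the equation.} With $X=\nabla+g_n\partial_\xi$ we have $\LL_n=X\cdot X-b_n\cdot X$, because $L_nh_n=0$. Note that $\int b_n\cdot g_n=\int\nabla\cdot g_n=0$. Also $XU_n$, which represents $\nabla u_n$, tends to $0$ as $\xi\to\pm\infty$ by parabolic estimates. Integrating \eqref{eqUn} against $1$ and against $U_n$ therefore gives
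$$\iint f_n(U_n)=\gamma_n,\qquad\iint|XU_n|^2=\iint f_n(U_n)U_n-\frac{\gamma_n}2\le\frac{\gamma_n}2.$$
For $\rho\in C_c^\infty(\R)$, the function $W_n=\rho*U_n$ satisfies
$$\nabla W_n=\rho*XU_n-g_n\,(\rho'*U_n),\qquad\LL_nW_n=-\gamma_n\,\rho'*U_n-\rho*f_n(U_n).$$
Applying this also to the derivatives of $\rho$, we see that \eqref{bounds} is bounded on $\R$.

Pass to a subsequence along which $U_n$ converges weakly-$*$ in $L^\infty$ to some $U$. This limit is non-increasing in $\xi$. By Proposition \ref{proav}, $\rho*U_n\to\rho*U$ locally uniformly for every $\rho$. From now on $\rho_\eps\ge0$ denotes a mollifier with integral $1$ and support in $[-\eps,\eps]$. Monotonicity gives $\iint|U_n-\rho_\eps*U_n|\le\eps$, so $U_n\to U$ in $L^1_{\rm loc}$. Then $f_n(U_n)\to f(U)$ in $L^1_{\rm loc}$, and \eqref{av} yields the equation in \eqref{eqU}.

{\it Step 3: the limits at infinity.} Let $W=\rho_1*U$. By monotonicity and the last claim of Proposition \ref{proav}, $W(\xi,\cdot)$ tends to some $U_\pm\in\I$ as $\xi\to\pm\infty$, uniformly and weakly in $H^1$. Since $W(\xi+1,\cdot)\le U(\xi,\cdot)\le W(\xi-1,\cdot)$, the function $U$ has the same uniform limits. Consequently $W_\xi$ and $W_{\xi\xi}$ tend uniformly to $0$, and $\int\nabla U_\pm\cdot\nabla w=\int f(U_\pm)w$ for all $w\in\I$. The choice $w=1$ gives $f(U_\pm)=0$. The choice $w=U_\pm$ then shows that $U_\pm$ are constants.

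From $\max\,(\rho_1*U_n)(1,\cdot)\le\sigma\le\max\,(\rho_1*U_n)(-1,\cdot)$ we get $U_+\le\sigma\le U_-$. If $\theta=0$, this means that $U_+=0$ and $U_-=1$. If $\theta>0$, then $U_+=0$ by \eqref{decay}. Taking $w=1$ in the equation and integrating in $\xi$, we find
\be\label{mass}
\gamma\,(U_--U_+)=\iint f(U).
\ee
The left side is positive, so $U_->\theta$ and hence $U_-=1$. The integrability claim follows from \eqref{decay}.\epf

The derivation of \eqref{mass} applies to every solution of \eqref{eqU}. Thus all of them have $\gamma\ge0$.

\section{Proof of Theorem \ref{th1}}\label{sec3}

We first prove uniqueness for \eqref{eqU}, and then deduce \eqref{limit}. We use the sliding method \cite{bn}. As no pointwise regularity of $U$ is available, we replace the weak maximum principle by an inequality of Kato type, and the strong one by a logarithmic estimate of Moser type.

\subsection{Uniqueness of the speed and of the profile}

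The first lemma will also be needed when $\theta=0$. We write $\Lambda=\|f'\|_{L^\infty(0,1)}$.

\begin{lem}\label{lemcomp}
Let $f\le\tilde f$ satisfy \eqref{f}, possibly with different ignition temperatures. Let $(\gamma,U)$ and $(\tilde\gamma,\tilde U)$ solve \eqref{eqU} for $f$ and $\tilde f$ respectively, with $\gamma>0$ and $\gamma\ge\tilde\gamma$. Assume either that $f$ has a positive ignition temperature, or that $\iint e^{\lambda\xi}U<+\infty$ for some $\lambda>0$ satisfying \eqref{gap}. Then $U\le\tilde U(\cdot-s,\cdot)$ for all large $s$, and $\gamma=\tilde\gamma$.
\end{lem}

\pf {\it Step 1: an integral inequality.} Put
$$Z_s=U-\tilde U(\cdot-s,\cdot),\qquad F_s=f(U)-\tilde f\big(\tilde U(\cdot-s,\cdot)\big),\qquad Y=\rho_\eps*Z_s.$$
Then $\partial_sY\le0$, and subtracting the two equations gives, for $w\in\I$,
\be\label{eqY}
\int\nabla Y\cdot\nabla w-Y_\Sigma''\,w_\Sigma=\int\big(\gamma Y_\xi+(\gamma-\tilde\gamma)\,\partial_sY+\rho_\eps*F_s\big)\,w.
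\ee
Let $\beta$ be smooth and convex, with $0\le\beta'\le1$ and $\beta=0$ in a neighborhood of $(-\infty,0]$. Since $Z_s\to0$ uniformly as $\xi\to\pm\infty$, the functions $\beta(Y)$ and $\beta'(Y)$ have compact supports, locally uniformly in $s$ and $\eps$.

Let $\mu\ge0$ and $\psi=\psi_\mu$, and take $w=\beta'(Y)\psi$. By convexity and \eqref{eig}, the left side of \eqref{eqY} is at least
$$\int\nabla\beta(Y)\cdot\nabla\psi-\psi_\Sigma\,\big(\beta(Y_\Sigma)\big)''=\psi_\Sigma\Big(\mu^2\beta(Y_\Sigma)-\big(\beta(Y_\Sigma)\big)''\Big)-k(\mu)\int\beta(Y)\psi.$$
Multiply by $e^{\mu\xi}$ and integrate in $\xi$. The terms on $\Sigma$ cancel, and $m(s)=\iint\beta(Y)\psi e^{\mu\xi}$ satisfies $m'\le0$ and
\be\label{kato}
\big(\gamma\mu-k(\mu)\big)\,m-(\gamma-\tilde\gamma)\,m'\le\iint(\rho_\eps*F_s)\,\beta'(Y)\,\psi e^{\mu\xi}.
\ee

{\it Step 2: ordering for large $s$.} If $f$ has a positive ignition temperature, choose $\lambda$ satisfying \eqref{gap} by \eqref{small}, and let $r=0$. Otherwise choose $r$ with $f'(0)<r<\gamma\lambda-k(\lambda)$. We claim that, for any $s$,
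\be\label{wmp}
F_s\le rZ_s\hbox{ a.e. on }\{Z_s>0\}\qquad\Longrightarrow\qquad Z_s\le0.
\ee
Indeed, take $\mu=\lambda$ in \eqref{kato}, drop the term with $m'$ and let $\eps\to0$. This gives
$$\big(\gamma\lambda-k(\lambda)\big)\iint\beta(Z_s)\psi_\lambda e^{\lambda\xi}\le\iint rZ_s^+\psi_\lambda e^{\lambda\xi}.$$
The right side is finite, because either $r=0$, or $Z_s^+\le U$ and $e^{\lambda\xi}U$ is integrable. Letting $\beta(z)$ increase to $z^+$ proves \eqref{wmp}.

Choose $\sigma>0$ with $f'\le r$ on $[0,\sigma]$ and $f'\le0$ on $[1-\sigma,1]$. Choose $M\ge1$ with
\be\label{M}
U\le\sigma\hbox{ for }\xi\ge M,\qquad\tilde U\ge1-\sigma\hbox{ for }\xi\le1-M.
\ee
Let $s\ge s_0=2M$. At a point where $Z_s>0$, the values of $U$ and $\tilde U(\cdot-s,\cdot)$ lie both in $[0,\sigma]$ or both in $[1-\sigma,1]$. Since $f\le\tilde f$, we have $F_s\le rZ_s$ there. So $Z_s\le0$ by \eqref{wmp}.

{\it Step 3: equality of the speeds.} Let $p(s)=\iint Z_s^+$. For $s\le s_0$ we have $p(s)\le\iint(Z_s-Z_{s_0})=s_0-s$. Also $F_s\le\Lambda Z_s$ on $\{Z_s>0\}$. Take $\mu=0$ in \eqref{kato}, integrate from $s$ to $s_0$, and let first $\eps\to0$ and then $\beta(z)\uparrow z^+$. We obtain
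$$(\gamma-\tilde\gamma)\,p(s)\le\Lambda\int_s^{s_0}p(t)\,dt\qquad\hbox{for }s\le s_0.$$
If $\gamma>\tilde\gamma$, Gronwall's lemma gives $p\equiv0$. Letting $s\to-\infty$ yields $U=0$, a contradiction.\epf

\begin{lem}\label{lemlog}
Let $Z$ be either a solution of \eqref{eqU}, or a non-negative difference of two solutions with the same $\gamma$ and $f$. Then $\ell=\log(\rho_\eps*Z+\delta)$ satisfies
\be\label{log}
\int_a^{a+1}\Big((\ell_\Sigma')^2+\|\ell-\ell_\Sigma\|_2^2\Big)\,d\xi\le C,
\ee
with $C$ independent of $a\in\R$ and $\eps,\delta>0$. Moreover, either $Z=0$ a.e. or $Z>0$ a.e.
\end{lem}

\pf In both cases $Y=\rho_\eps*Z$ satisfies
$$\int\nabla Y\cdot\nabla w-Y_\Sigma''w_\Sigma\ge\int(\gamma Y_\xi-\Lambda Y)\,w\qquad\hbox{for }0\le w\in\I.$$
With $w=1/(Y+\delta)$ this gives
$$\|\nabla\ell\|_2^2+(\ell_\Sigma')^2+\ell_\Sigma''+\gamma\ell_\Sigma'+\gamma\frac d{d\xi}\int(\ell-\ell_\Sigma)\le\Lambda.$$
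Let $\zeta(\xi)$ be a translate of a fixed cut-off function, equal to $1$ on $[a,a+1]$. Multiplying by $\zeta^2$ and integrating by parts, we get
$$\int_\R\zeta^2\big(\|\nabla\ell\|_2^2+(\ell_\Sigma')^2\big)\le\int_\R\Big(\Lambda\zeta^2+(2\zeta'-\gamma\zeta)\,\zeta\ell_\Sigma'+2\gamma|\zeta\zeta'|\,\|\ell-\ell_\Sigma\|_2\Big).$$
Now \eqref{log} follows from \eqref{poinc} and Young's inequality.

By \eqref{log}, for each bounded set $K\subset\R\times\T^2$, the integral of $|\ell(z)-\ell(z')|^2$ over $K\times K$ is bounded independently of $\eps$ and $\delta$. Let $\eps\to0$ and then $\delta\to0$. By Fatou's lemma, $K\cap\{Z=0\}$ and $K\cap\{Z>0\}$ cannot both have positive measure.\epf

\begin{lem}\label{lemuniq}
If $\theta>0$, then two solutions $U,\tilde U$ of \eqref{eqU} with the same $\gamma>0$ differ by a shift.
\end{lem}

\pf We keep the notation of Lemma \ref{lemcomp}, with $\tilde f=f$ and $r=0$. The set of $s$ with $Z_s\le0$ is non-empty, closed and bounded below. Shift $\tilde U$ so that its minimum is $0$. By Lemma \ref{lemlog}, we only have to exclude that $Z_0<0$ a.e., so assume that this holds.

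Take $M$ as in \eqref{M}, let $K=(-M,M)\times\T^2$, and let $-1<s<0$. Then
\be\label{FK}
F_s\le\Lambda Z_s{\bf 1}_K\qquad\hbox{on }\{Z_s>0\}.
\ee
For $\delta>0$ the function $y=(Y-\delta)^+$ has compact support. Take $w=y$ in \eqref{eqY} and integrate over $(\xi,+\infty)$. For a.e. $\xi$,
\be\label{energy}
\frac\gamma2\|y(\xi,\cdot)\|_2^2+y_\Sigma(\xi)\,y_\Sigma'(\xi)+\int_\xi^{+\infty}\big(\|\nabla y\|_2^2+(y_\Sigma')^2\big)\le S:=\iint(\rho_\eps*F_s)^+y.
\ee
Put $E^2=S+\|y\|_{L^2(K)}^2$. The constants below do not depend on $s,\eps,\delta$. Letting $\xi\to-\infty$ in \eqref{energy} bounds the $L^2$ norms of $\nabla y$ and $y_\Sigma'$ by $E$. By \eqref{poinc}, $\|y_\Sigma\|_{H^1(-M,M)}\le CE$, so $|y_\Sigma|\le CE$ on $(-M,M)$. On this interval \eqref{energy} now gives $\|y(\xi,\cdot)\|_2^2\le CE^2+CE|y_\Sigma'(\xi)|$. Together with the Sobolev inequality on $\T^2$, this yields
$$\|y\|_{L^4_\xi L^2_x(K)}+\|y\|_{L^2_\xi L^4_x(K)}\le CE.$$
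By H\"older's inequality, $\|y\|_{L^{8/3}(K)}\le CE$. Let $\eps\to0$ and then $\delta\to0$, using \eqref{FK}. We find
$$\|Z_s^+\|_{L^{8/3}(K)}\le C\|Z_s^+\|_{L^2(K)}\le C\,\big|K\cap\{Z_s>0\}\big|^{1/8}\,\|Z_s^+\|_{L^{8/3}(K)}.$$
As $s\uparrow0$ we have $Z_s\to Z_0<0$ in $L^1(K)$, so $|K\cap\{Z_s>0\}|\to0$. Thus $Z_s\le0$ on $K$ for some $s\in(-1,0)$. By \eqref{FK} and \eqref{wmp}, $Z_s\le0$ everywhere, contrary to the minimality of $0$.\epf

\subsection{Convergence of the speeds and of the profiles}

Let $\theta>0$ and $\gamma_n=c_{e_n}^*(b_n,f)/\sqrt{D_n}$. By \eqref{zla}, this sequence stays in a compact subset of $(0,+\infty)$. By Proposition \ref{proex}, each of its limit points is the speed of a solution of \eqref{eqU}. By Lemma \ref{lemcomp} there is at most one such speed. We call it $\gamma^*(q,f)$, and \eqref{limit} follows.

The solution $U$ is unique up to shifts by Lemma \ref{lemuniq}. By Lemma \ref{lemlog}, $U(\cdot+s,\cdot)<U$ a.e. for $s>0$, so exactly one of its shifts has integral $1/2$ over $(0,1)\times\T^2$. Normalize $U$ and $U_n$ in this way. By Proposition \ref{proex}, every subsequence has a further subsequence along which $U_n(\cdot+s_n,\cdot)$ converges to a solution of \eqref{eqU}, for some $s_n$. The normalization, the monotonicity of $U_n$ and the limits in \eqref{eqU} force $(s_n)$ to be bounded. So a subsequence of $(U_n)$ converges to a normalized solution, which must be $U$. This proves Theorem \ref{th1}, and Theorem \ref{th3} for $\theta>0$.\epf

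\section{Proof of Theorem \ref{th2}}\label{sec4}

Let $\theta=0$. The main point is to exchange the limits $\tau\to0$ and $n\to\infty$. We first show that no solution of \eqref{eqU} is slower than the linearized problem allows.

\begin{lem}\label{lemlin}
If $(\gamma,U)$ solves \eqref{eqU}, then $\gamma\lambda-k(\lambda)\ge f'(0)$ for some $\lambda\ge0$.
\end{lem}

\pf Let $W=\rho_1*U$ and $\ell=\log(W+\delta)$. By Lemma \ref{lemlog}, $W>0$ a.e. Since $U(+\infty,\cdot)=0$ uniformly, there are numbers $r_R\to f'(0)$, as $R\to+\infty$, such that $\rho_1*f(U)\ge r_RW$ for $\xi\ge R$. Let $w\in\I$ with $\|w\|_2=1$, and use the test function $w^2/(W+\delta)$ in \eqref{eqU}. As $\nabla W\cdot\nabla\big(w^2/(W+\delta)\big)\le|\nabla w|^2$, we obtain for $\xi\ge R$
\be\label{picone}
w_\Sigma^2\big(\ell_\Sigma''+(\ell_\Sigma')^2\big)+\gamma\ell_\Sigma'+\gamma\frac d{d\xi}\int w^2(\ell-\ell_\Sigma)+r_R\int\frac{w^2W}{W+\delta}\le\|\nabla w\|_2^2.
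\ee
Fix $0\le\zeta\in C_c^\infty(1,2)$ with integral $1$, and put
$$\zeta_R(\xi)=R^{-1}\zeta(\xi/R),\qquad\lambda_{R,\delta}=-\int_\R\zeta_R\,\ell_\Sigma'\qquad(R\ge1).$$
The numbers $\lambda_{R,\delta}$ are non-negative and independent of $w$, and they are bounded by \eqref{log}. Integrate \eqref{picone} against $\zeta_R$. After an integration by parts, \eqref{log} shows that the terms containing $\ell_\Sigma''$ and $\ell-\ell_\Sigma$ are at most $C\|w\|_\infty^2/R$ in absolute value. By Jensen's inequality,
$$\lambda_{R,\delta}^2w_\Sigma^2-\gamma\lambda_{R,\delta}+r_R\iint\frac{\zeta_Rw^2W}{W+\delta}\le\|\nabla w\|_2^2+\frac{C\|w\|_\infty^2}R.$$
Let $\delta\to0$ and then $R\to+\infty$, along sequences on which $\lambda_{R,\delta}$ converges. We get $\lambda\ge0$, independent of $w$, with $\lambda^2w_\Sigma^2-\|\nabla w\|_2^2\le\gamma\lambda-f'(0)$. It remains to take the supremum over $w$.\epf

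Write $\gamma_n(f)=c_{e_n}^*(b_n,f)/\sqrt{D_n}$, and similarly for $f_\tau$. By Section \ref{sec3}, $\gamma_n(f_\tau)\to\gamma^*(q,f_\tau)>0$ for each $\tau$. By \eqref{cutoff} and \eqref{zla}, the limit $\gamma^*=\lim_{\tau\to0}\gamma^*(q,f_\tau)$ exists and
\be\label{liminf}
0<\gamma^*\le\liminf_{n\to\infty}\gamma_n(f)\le C_2(f).
\ee
If $\tau_n\to0$ slowly enough, then $\gamma_n(f_{\tau_n})\to\gamma^*$. Hence Proposition \ref{proex} provides a solution $(\gamma^*,U^*)$ of \eqref{eqU} for $f$. No solution has a smaller speed. Indeed, Lemma \ref{lemcomp}, applied to the reactions $f_\tau\le f$, shows that every such speed is at least $\gamma^*(q,f_\tau)$ for all $\tau$.

Suppose now that $\gamma_n(f)\to\gamma>\gamma^*$ along a subsequence. Then some $\lambda>0$ satisfies \eqref{gap}. If $f'(0)=0$, this follows from \eqref{small}. If $f'(0)>0$, the number $\lambda$ given by Lemma \ref{lemlin} for $(\gamma^*,U^*)$ is positive, and $\gamma\lambda-k(\lambda)>\gamma^*\lambda-k(\lambda)\ge f'(0)$.

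By \eqref{cutoff}, we can now choose $\tau_n\to0$ so fast that $\gamma_n(f_{\tau_n})\to\gamma$. Proposition \ref{proex} gives a solution $(\gamma,U)$ of \eqref{eqU} for $f$ with $\iint e^{\lambda\xi}U<+\infty$. Lemma \ref{lemcomp}, with $\tilde f=f$ and $\tilde U=U^*$, yields $\gamma=\gamma^*$, a contradiction. Together with \eqref{liminf}, this proves that $\gamma_n(f)\to\gamma^*$.

Finally, let $\gamma\ge\gamma^*$. Monotone pulsating fronts exist with the speeds $\max(\gamma,\gamma_n(f))\sqrt{D_n}$, and $\max(\gamma,\gamma_n(f))\to\gamma$. By Proposition \ref{proex}, problem \eqref{eqU} has a solution with speed $\gamma$. This proves Theorem \ref{th2} and completes the proof of Theorem \ref{th3}.\epf

It remains to justify \eqref{kpp}. For KPP reactions, the variational formula of \cite{bhn1} reads $\gamma_n(f)=\min_{\lambda>0}(k_n(\lambda)+f'(0))/\lambda$ in our variables. By Lemma \ref{lemeig}, $\gamma^*\le(k(\lambda)+f'(0))/\lambda$ for all $\lambda>0$. By Lemma \ref{lemlin}, equality holds for some $\lambda$. The choice $w=1$ in \eqref{k} gives $k(\lambda)\ge\lambda^2$. If equality held for some $\lambda>0$, then $w=1$ would be a maximizer, and its Euler--Lagrange equation would give $w_\Sigma=\int w$ for all $w\in\I$. This fails for the function $w^0$ of Lemma \ref{lemI}. Hence $k(\lambda)>\lambda^2$ for $\lambda>0$, and $\gamma^*>2\sqrt{f'(0)}$.

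\end{document}
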